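\documentclass[12pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{order}[thm]{}
\numberwithin{equation}{thm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sR}{{}^*\!R}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
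\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}
\begin{center}{\Large\bf Extensions of inertial blocks at primes greater than three}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract}\quad We show that for $p\ge5$ the theorem of K\"ulshammer and Puig on extensions of nilpotent blocks holds for all inertial blocks, with no condition on the defect groups or on the extension. The proof uses the classification of finite simple groups.

\section{Introduction}

\begin{order}\label{setting}
Fix a prime $p$ and a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $p$; we allow $\cO=k$. Let $H$ be a normal subgroup of a finite group $G$, and let $b$ be a $G$-stable block of $H$. Choose a $p$-subgroup $P$ of $G$ maximal subject to $\Br_P(b)\ne0$, so that $Q=P\cap H$ is a defect group of $b$. Put $G'=N_G(Q)$, $H'=N_H(Q)$ and $K=(H\times H')\Delta(G')$, and let $b'$ be the Brauer correspondent of $b$ in $H'$. Following Puig \cite{P5}, $b$ is called \emph{inertial} if $\cO Hb$ and $\cO H'b'$ are basically Morita equivalent. The problem is whether such an equivalence can be chosen to extend to $\cO Gb$ and $\cO G'b'$.
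\end{order}

\begin{order}
This is known when $b$ is nilpotent, by K\"ulshammer--Puig \cite{KP} and Puig--Zhou \cite{PZ2}, and when $G/H$ is a $p'$-group, by Zhou \cite{Z2}. Cocone\c t, Marcus and Todea \cite{CMT} raised the question of a common generalization. For abelian $P$, the preprint \cite{Z1} treats equivalences with trivial source. The closest result is that of Zhang and Zhou \cite[Theorem 1.3]{ZZ1}, who assume that $P$ is abelian and that $b$ is already known to be inertial as a block of $PH$. For $p\geq 5$ we remove both assumptions.
\end{order}

\begin{thm}\label{main}
Assume that $p\ge5$ and that the block $b$ of $H$ is inertial. Then there is an $\cO K$-module $M$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Res^K_{H\times H'}(M)$ induces a basic Morita equivalence between $\cO Hb$ and $\cO H'b'$.
\item[\rm(b)] $\Ind_K^{G\times G'}(M)$ induces a $G/H$-graded Morita equivalence between $\cO Gb$ and $\cO G'b'$, and each of its indecomposable summands induces a basic Morita equivalence between the corresponding blocks.
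\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Assume that $p\ge5$ and that $G/H$ is $p$-solvable. A block of $G$ covering an inertial block of $H$ is inertial if and only if its fusion is controlled by the normalizer of a maximal Brauer pair. In particular, it is inertial if its defect groups are abelian.
\end{cor}

\begin{order}
Section 3 gives a sufficient condition for the conclusion of Theorem \ref{main}. It rests on untwisting by a Dade algebra, as in \cite[3.11]{P5} and \cite{ZZ1}. Section 4 reduces the condition to quasi-simple groups; a comparable reduction, for equivalences that need not be basic, appears in \cite[\S2]{ZZ2}. Section 5 verifies the condition for blocks obtained by Harish-Chandra induction from nilpotent cuspidal blocks, developing an idea of Puig \cite{P3}. Section 6 shows that the relevant inertial blocks of finite reductive groups arise in this way.

We do not settle the cases $p=2$ and $p=3$. Sections 3 and 4 need only that $p$ is odd. But at $p=3$ the principal block of $SL_2(q)$ with $q\equiv2,5\pmod 9$ is inertial without being of the type treated in Section 5, and blocks built from it occur in groups with outer automorphisms of order $3$.
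\end{order}

\section{Notation and terminology}

\begin{order}
From now on $p$ is odd. For pointed groups, Brauer quotients and twisted group algebras we refer to \cite{T}. We write $\cO_0$ for the ring of Witt vectors of $k$, and identify blocks over $k$, $\cO_0$ and $\cO$. An idempotent $f$ of $B^P$ is \emph{local} if $\Br_P(f)\neq0$, and \emph{full} if $BfB=B$. The stabilizer of $b$ in a group $G$ is $G_b$. Bimodules are regarded as modules for direct products. For $y\in G$ and $R\le G$ we set $\Delta_yR=\{({}^yv,v):v\in R\}$ and $\dot y=yH$. A Morita equivalence between blocks is \emph{basic} if its bimodule has an endopermutation source \cite[7.4]{P4}.
\end{order}

\begin{order}\label{dade}
A \emph{Dade $P$-algebra} is a $P$-interior algebra $S=\End(V)$, where $V$ is an endopermutation module having an indecomposable summand with vertex $P$, called its cap. We put $S^\circ=\End(V^*)$. The algebra $(S^\circ\otimes S)^P$ contains a local idempotent $t$ of rank one. Restrictions, tensor products, tensor inductions and Brauer quotients of Dade algebras are Dade algebras.

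Let $B$ be a $P$-algebra and $R\le P$. Then $(S\otimes B)(R)\cong S(R)\otimes B(R)$. If $i\in B^R$ is primitive and local, the primitive local summands of $1\otimes i$ are all conjugate, and this gives an inclusion-preserving bijection between the local pointed groups on $B$ and on $S\otimes B$ \cite[5.3, 5.6]{P2}. In particular, for such a summand $f$ and $R=P$,
\begin{equation}\label{back}
t\otimes i\ \text{ is conjugate in $(S^\circ\otimes S\otimes B)^P$ to a summand of }\ 1\otimes f .
\end{equation}
\end{order}

\begin{order}\label{inertial}
Being inertial does not depend on $\cO$ \cite[Theorem 1.13]{KL}. We use the following facts.

(a) An inertial block with defect group $Q$ and inertial quotient $E$ has source algebra $S\otimes\cO_*(Q\rtimes\hat E)$ for a Dade $Q$-algebra $S$ \cite[2.16]{P5}. So its simple modules have height zero, and each eigenvalue of its Cartan matrix is of the form $|C_Q(y)|$ with $y\in E$.

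(b) Basic Morita equivalences preserve defect groups and fusion systems, and induce basic Morita equivalences between the blocks of centralizers and normalizers of Brauer pairs \cite{P4,PZ1}. So they preserve the class of inertial blocks. If $(R,e)$ is a Brauer pair of an inertial block, then $e$ is inertial and the automizer of $(R,e)$ has a normal Sylow $p$-subgroup.

(c) A block covered by an inertial block is inertial \cite[Theorem 3.13]{P5}. A block covering an inertial block of a normal subgroup of $p'$-index is inertial \cite{Z2}.
\end{order}

\begin{order}\label{kp}
Keep the notation of \ref{setting}. We call $P$ a \emph{defect group of $b$ in $G$}. These groups are conjugate and have order $|Q||G:H|_p$ \cite[5.3]{KP}. Fix a primitive local idempotent $i\in(\cO Hb)^P$; it is full. For $R\le P$ let $e_R$ be the block of $C_H(R)$ containing $\Br_R(i)$. Put $e=e_Q$, $N=N_G(Q,e)$ and $\cE=N/QC_H(Q)$. Then $G/H$ is a quotient of $\cE$ by a $p'$-group. Let $i'\in(\cO C_H(Q))^P$ be an idempotent lifting $\Br_Q(i)$. It is full in $\cO H'b'$, and $i'\cO G'i'=i'\cO Ni'$.

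Apply \cite[Theorems 1.8 and 1.12]{KP} and \cite[Corollary 3.15]{PZ2} to the nilpotent block $e$ of $QC_H(Q)$. We get a group $L$ with Sylow $p$-subgroup $P$ and $L/Q=\cE$, and a $k^*$-group $\hat L$ with $k^*$-quotient $L$, such that:

(a) Each $l\in L$ acts on $Q$ like an element of $N$ with the same image in $\cE$. Conversely, let $Q\le R\le P$ and $y\in N$ with ${}^yR\le P$ and ${}^ye_R=e_{{}^yR}$. Then some $l\in L$ has the same image in $\cE$ as $y$ and induces the same map $R\to P$.

(b) $i'\cO Ni'\cong S'\otimes\cO_*\hat L$ as $\cE$-graded $P$-interior algebras, for a Dade $P$-algebra $S'$.

If $b$ itself is nilpotent, the same theorems give $i\cO Hi\cong S\otimes\cO Q$ as $Q$-interior $P$-algebras, for a Dade $P$-algebra $S$.
\end{order}

\section{Extensions of trivializable blocks}

\begin{order}\label{triv}
Let $H\trianglelefteq G$, let $P$ be any $p$-subgroup of $G$, and let $S$ be a Dade $P$-algebra over $k$. The set
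\[
\cJ_H(P,S)=\{a\in(S\otimes kH)^P:\ (u\otimes u-1)a\in S\otimes J(kH)\text{ for all }u\in P\cap H\}
\]
is an ideal of $(S\otimes kH)^P$. A \emph{trivialization} on $P$ of a $P$-stable block $b$ is a pair $(S,f)$, where $f\in\cJ_H(P,S)b$ is a local idempotent. We call $b$ \emph{$G$-trivializable} if it has a trivialization on a defect group of $b$ in $G_b$.

By \ref{dade} and the conjugacy of defect pointed groups, this is equivalent to the following: for every local pointed group $R_\varepsilon$ on $kH$ belonging to $b$, with $R\le G$, there is an $S$ such that the corresponding local point on $S\otimes kH$ lies in $\cJ_H(R,S)$.

Three cases are immediate. A block with normal defect group is $G$-trivializable, with $S=k$. An inertial block of $H$ is $H$-trivializable: take $(S^\circ,t\otimes1)$ in \ref{inertial}(a). In the same way a nilpotent block is $G$-trivializable, by a pair $(S,f)$ with $f(S\otimes kH)f\cong kQ$.
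\end{order}

\begin{thm}\label{structure}
With the notation of \ref{kp}, assume that $\cO=\cO_0$ and that $b$ is inertial and $G$-trivializable. Then there are a Dade $P$-algebra $S$ and a full $P$-fixed idempotent $f$ of $S\otimes\cO Hb$ such that
\[
f(S\otimes\cO Gb)f\cong\cO_*\hat L
\]
as $G/H$-graded $P$-interior algebras.
\end{thm}

\begin{proof}
\emph{Step 1.} Work first over $k$, and choose a trivialization $(S,f)$ in which $f$ is a primitive summand of $1\otimes i$. By \ref{kp}(b) we have $(S\otimes ikHi)(Q)\cong T\otimes kZ(Q)$, where $T=S(Q)\otimes S'(Q)$ is a Dade $P/Q$-algebra. Replace $S$ by $T^\circ\otimes S$, and $f$ by a primitive local summand of $1\otimes f$. This is again a trivialization. Now $\Br_Q(f)$ lies in the unique local point of $P$ on $T^\circ\otimes T\otimes kZ(Q)$, which contains $t\otimes 1$. Hence $\Br_Q(f)$ is primitive in $S(Q)\otimes kC_H(Q)$.

We may replace $V$ by its cap. Then $V$ lifts to an endopermutation $\cO P$-lattice \cite[Corollary 8.5]{B}, and $f$ lifts to a $P$-fixed summand of $1\otimes i$. We keep the same names for the lifts. By \eqref{back}, $f$ is full. So $\hat A=f(S\otimes\cO Gb)f$ is strongly $G/H$-graded.

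\step2 Let $C=k\otimes\hat A_1$. Let $\mathsf C$ be its Cartan matrix and $d$ the vector of dimensions of its simple modules. By \ref{inertial}(a),
\[
\dim C=d^{\mathsf T}\mathsf Cd\le|Q|\,d^{\mathsf T}d=|Q|\dim C/J(C).
\]
The algebra $C$ is free over $kQ$ on either side, so $CJ(kQ)$ and $J(kQ)C$ have codimension $\dim C/|Q|$. By hypothesis they lie in $J(C)$, so both equal $J(C)$. As $\hat A$ is strongly graded, $J(\hat A_1)\hat A=\hat AJ(\hat A_1)$. Therefore
\[
I:=J(\cO Q)\hat A=\hat AJ(\cO Q)
\]
is an ideal contained in $J(\hat A)$.

\step3 As a graded $\cO(P\times P)$-module, $\hat A$ is a summand of $S\otimes\cO G$. By Green's indecomposability theorem it is a direct sum of modules
\begin{equation}\label{summand}
\Ind_{\Delta_yR}^{P\times P}(U),\qquad y\in G,\quad R=P\cap P^y,
\end{equation}
where $U$ is an indecomposable summand of the restriction of $S$, placed in degree $\dot y$. By Step 2, $Q\times1$ acts trivially on $\hat A\otimes_{\cO Q}k$. The contribution of \eqref{summand} to this module is induced from the image of $\Delta_yR$ in $P\times P/Q$. Hence $y$ normalizes $Q$, and $\Delta_yQ$ acts trivially on $U/pU$. It then acts trivially on $U$, since $p$ is odd and $\cO$ is unramified.

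Thus the graded $\cO Q$-bimodule $\hat A$ is a direct sum of bimodules $\cO Qy$. Only elements $y\in N$ occur, because $\Br_Q(f)$ belongs to $e$. Every $y\in N$ does occur: by \eqref{back}, $i\cO Gi$ embeds in $S^\circ\otimes\hat A$, and its $\dot y$-component has a nonzero Brauer quotient at $\Delta_yQ$. So $S$ has a trivial summand on each $\Delta_yQ$ with $y\in N$. This means that the cap $V_0$ of $\Res^P_Q(V)$ is $N$-stable.

\step4 Consider the $N/C_H(Q)$-graded algebra $\mathcal N=\bigoplus_y\hat A_{\dot y}(\Delta_yQ)$. Let $j$ be a primitive idempotent of $kC_H(Q)e$, and let $S_0=\End(V_0)$. Since $\Br_Q(f)$ is primitive, conjugating it gives
\[
\mathcal N\cong\bigoplus_{y\in N/C_H(Q)}S_0(\Delta_yQ)\otimes j\,kC_H(Q)y\,j .
\]
The algebra $\bigoplus_yS_0(\Delta_yQ)$ is a twisted group algebra, and its twist is trivial by Puig's splitting theorem (\cite{P1}; see \cite[2.12.4]{KP}). Hence $\mathcal N\cong jkNj$. This is a crossed product whose components have dimension $|Z(Q)|$. It follows that each $\cO Qy$, for $y\in\cE$, occurs exactly once in $\hat A$. In particular every $U$ in \eqref{summand} has rank one, and so is trivial.

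The image of $\hat A_{\dot y}(\Delta_yQ)$ in $\hat A/I$ is the line coming from $\cO Qy$. These lines make $\hat A/I$ a twisted group algebra of $\cE$, whose inflation to $N/C_H(Q)$ is $\mathcal N/J(\mathcal N_1)\mathcal N$. By \ref{kp}(b), $\cO_*\hat L$ is a corner of $S'^\circ\otimes\cO Ne$, and the same computation applies to it. Inflation along a $p$-group is injective on $H^2(-,k^*)$. We obtain an $\cE$-graded isomorphism
\[
\psi:\hat A/I\longrightarrow\cO_*\hat L/J(\cO Q)\cO_*\hat L .
\]
It is $P$-interior, because $\Hom(P,k^*)=1$.

\step5 Let $a$ generate the module $U$ in \eqref{summand}. The $\dot y$-component of $i\cO Gi$ has a nonzero Brauer quotient at $\Delta_yR$, so ${}^ye_R=e_{{}^yR}$. By \ref{kp}(a), the image of $a$ under $\psi$ lifts to an element of $\hat L$ fixed by $\Delta_yR$. Hence $\psi$ lifts to a graded $\cO P$-bimodule homomorphism $\hat A\to\cO_*\hat L$. It is bijective by Nakayama's lemma, both sides having rank $|L|$. Let $\mu$ be its inverse.

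We make $\mu$ multiplicative by the argument of \cite{KOW}. Since $|L:P|$ is prime to $p$, the algebra $\cO_*\hat L$ has a separability element $\sum_sx_s\otimes y_s$ over $\cO P$ of total degree $1$. Suppose that $c(a,a')=\mu(aa')-\mu(a)\mu(a')$ always lies in $I^n$. Replace $\mu$ by the graded bimodule map
\[
a\longmapsto\mu(a)+\sum_sc(a,x_s)\mu(y_s).
\]
By the cocycle identity for $c$, the new map is multiplicative modulo $I^{n+1}$. In the limit we get a graded $P$-interior algebra homomorphism lifting $\psi^{-1}$. It is an isomorphism, again by Nakayama's lemma.
\end{proof}

\begin{cor}\label{criterion}
If $b$ is inertial and $G$-trivializable, then the conclusion of Theorem \ref{main} holds, for any $\cO$.
\end{cor}

\begin{proof}
By extension of scalars we may assume $\cO=\cO_0$. With the notation of Theorem \ref{structure}, $X=(V^*\otimes\cO Gb)f$ is a graded Morita bimodule between $\cO Gb$ and $\cO_*\hat L$. Similarly \ref{kp}(b) gives a graded Morita bimodule $X'$ between $\cO_*\hat L$ and $\cO G'b'$. Let $M$ be the $1$-component of $X\otimes_{\cO_*\hat L}X'$. Then $M$ is an $\cO K$-module, it induces a Morita equivalence between the $1$-components, and $\Ind_K^{G\times G'}(M)\cong X\otimes_{\cO_*\hat L}X'$.

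By separability, the last module is a graded summand of $X\otimes_{\cO P}X'$. So $M$ is a summand of a module induced from an endopermutation $\cO\Delta(P)$-module. Hence all indecomposable summands of $\Res^K_{H\times H'}(M)$ and of $\Ind_K^{G\times G'}(M)$ have endopermutation sources.
\end{proof}

\section{Reduction to quasi-simple groups}

\begin{lem}\label{normal}
Let $H\le\tilde H$ be normal subgroups of $G$ with $\tilde H/H$ abelian, and let $b$ be a block of $H$. If all blocks of $\tilde H$ covering $b$ are $G$-trivializable, then so is $b$.
\end{lem}

\begin{proof}
We may assume that $\tilde H/H$ is a $p$-group or a $p'$-group. Let $P$ be a defect group of $b$ in $G_b$. Take a primitive local idempotent $i\in(kHb)^P$, and a primitive local summand $\tilde\imath$ of $i$ in $(k\tilde H)^P$. Choose $S$ so that the local point attached to $\tilde\imath$ lies in $\cJ_{\tilde H}(P,S)$. Let $f$ be a primitive local summand of $1\otimes i$ in $(S\otimes kH)^P$. Then $f$ has a local summand $\tilde f\in\cJ_{\tilde H}(P,S)$. We show that $f\in\cJ_H(P,S)$.

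If $\tilde H/H$ is a $p$-group, apply Green's theorem to the $k(H\rtimes P)$-module $(V^*\otimes kH)f$. It shows that $f=\tilde f$, and we conclude from $J(k\tilde H)\cap kH=J(kH)$.

If $\tilde H/H$ is a $p'$-group, then $J(k\tilde H)=J(kH)k\tilde H$. So for $g\in C_{\tilde H}(P)$ the component of $\tilde fg^{-1}$ in $S\otimes kH$ lies in $f\cJ_H(P,S)$. If $f\notin\cJ_H(P,S)$, this right ideal is in the radical of $(S\otimes kH)^P$. Then $\Br_P(\tilde f)$ lies in the nilpotent ideal $S(P)\otimes J(kC_H(P))kC_{\tilde H}(P)$, a contradiction.
\end{proof}

\begin{lem}\label{aut}
For a block $b$ of $H$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $b$ is $G$-trivializable whenever $H\trianglelefteq G$.
\item[\rm(b)] $b$ is $G$-trivializable for some $G$ whose image in $\Aut(H)$ is normal of $p'$-index.
\item[\rm(c)] For every $p$-subgroup $R$ of $\Aut(H)_b$ with $\Br_R(b)\ne0$, there are a Dade $R$-algebra $S$ and a local idempotent $f\in(S\otimes kHb)^R$ with the following property: $(\bar u\otimes u-1)f\in S\otimes J(kH)$ for each $p$-element $u\in H$ whose inner automorphism $\bar u$ lies in $R$.
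\end{enumerate}
\end{lem}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by inflation. Assume (b). Then $R$ lies in the image of a defect group $P$ of $b$ in $G_b$. By maximality, $P$ contains every $p$-element $u\in H$ with $\bar u$ in this image. Let $(S,f)$ be a trivialization on $P$, and let $Y=C_P(H)$. We have $(S\otimes kH)(Y)=S(Y)\otimes kH$, and $P\cap H$ centralizes $Y$. So $(S(Y),\Br_Y(f))$, restricted to $R$, is as required.
\end{proof}

We call $b$ \emph{trivializable} if these conditions hold.

\begin{order}\label{central}
We record two remarks on Brauer homomorphisms. First, let $\hat H\to H$ be an $R$-equivariant central extension, and let $\hat b$ be the block dominating $b$. The induced map $kC_{\hat H}(R)\Br_R(\hat b)\to kC_H(R)$ has nilpotent kernel. So an $R$-fixed idempotent of $S\otimes k\hat H\hat b$ is local if and only if its image in $S\otimes kHb$ is local.

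Second, let $B_1$ be an $R_1$-algebra with a stable basis, where $R_1\le R$, and let $a\in B_1^{R_1}$ have nonzero Brauer image. Then the tensor product of the conjugates of $a$ has nonzero Brauer image in the tensor induced $R$-algebra. To see this, look at the coefficient of a fixed basis element.
\end{order}

\begin{lem}\label{constrained}
Suppose that $F^*(H)=O_p(H)Z(H)$ and that the fusion of $b$ is controlled by the normalizer of a maximal Brauer pair. Then the defect group $Q$ of $b$ is normal in $H$.
\end{lem}

\begin{proof}
Put $D=O_p(H)$, so that $C_H(D)=Z(D)\times O_{p'}(Z(H))$. The automizer of the $b$-Brauer pair at $D$ is $H/C_H(D)$, and by hypothesis $QC_H(D)/C_H(D)$ is normal in it. Hence $Q\times O_{p'}(Z(H))$ is normal in $H$.
\end{proof}

\begin{prop}\label{reduction}
Suppose that, for the universal covering group $X$ of any non-abelian simple group, every block of $X$ that dominates an inertial block of a central quotient is trivializable. Then every inertial block is trivializable.
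\end{prop}

\begin{proof}
Let $b$ be an inertial block of $H$ that is not $G$-trivializable, with $|H:Z(H)|$ minimal. We may assume $G=G_b$. Let $Y$ be a normal subgroup of $G$ with $Z(H)\le Y<H$, and let $c$ be a block of $Y$ covered by $b$.

Suppose that $c$ is not $G$-stable. Then $G=HG_c$ and $H_c<H$. The Fong--Reynolds correspondent $bc$ is inertial, hence trivializable. Since $kH_cbc=bc\,kH\,bc$, a trivialization of $bc$ on a defect group in $G_c$ is one of $b$ on a defect group in $G$. This is a contradiction, so $c$ is $G$-stable.

By \ref{inertial}(c) and minimality, $c$ is inertial and trivializable. Let $(D,e)$ be a maximal $c$-Brauer pair, and let $E_c$ be the inertial quotient. Apply Theorem \ref{structure} to $c$, and write $k_*\hat L=kG_1z$, where $G_1$ is a central extension of $L$ by a cyclic $p'$-group $Z_1$ and $z\in kZ_1$ is an idempotent. We get a $G/Y$-graded isomorphism $f(S\otimes kGc)f\cong kG_1z$.

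Let $H_1\trianglelefteq G_1$ be the inverse image of $H/Y$, and let $b_1$ be the block of $H_1$ corresponding to $fb$. It is basically Morita equivalent to $b$, so it is inertial. A defect group $P_1$ of $b_1$ in $G_1$ has order $|Q||G:H|_p$, and we may choose it in the $p$-group over which the isomorphism is interior. A trivialization $(S_1,f_1)$ of $b_1$ on $P_1$ would give a trivialization $(S_1\otimes S,f_1)$ of $b$ on $P_1$. So $b_1$ is not trivializable.

By \ref{kp}(a), $Z(H_1)$ contains $Z_1\times O_p(Z(H))$. By minimality,
\[
|H:Z(H)|\le|H_1:Z(H_1)|\le|H:Y|\,|E_c|\,|D:O_p(Z(H))| .
\]
The left side is the right side multiplied by $|Y:N_Y(D,e)|\,|DC_Y(D):DZ(H)|$. Therefore
\begin{equation}\label{small}
D\trianglelefteq Y\qquad\text{and}\qquad C_Y(D)\le DZ(H).
\end{equation}

Suppose that $H$ has no components. Either $H$ is nilpotent, or \eqref{small} applies to $Y=F(H)$ and Lemma \ref{constrained} applies to $H$. In both cases $Q$ is normal in $H$, so $b$ is trivializable. Hence $H$ has components, and \eqref{small} forces $H=E(H)Z(H)$.

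Let $\hat H=X_1\times\dots\times X_n\times Z(H)$, where the $X_i$ are the universal covering groups of the components. Let $\hat b=b_1\otimes\dots\otimes b_n\otimes b_0$ be the block dominating $b$. By \ref{inertial}(c) and our hypothesis, $b_1,\dots,b_n$ are trivializable. We check condition (c) of Lemma \ref{aut} for $b$. The group $R$ acts on $\hat H$, and $\Br_R(\hat b)\ne0$ by \ref{central}. For one factor $X_i$ in each $R$-orbit, take a pair $(S_i,f_i)$ for the image in $\Aut(X_i)$ of its stabilizer in $R$. Tensor induce these pairs to $R$, and take the tensor product of the results and $b_0$. By \ref{central} we obtain a local idempotent, whose image in $S\otimes kHb$ is local. An inner automorphism in $R$ stabilizes each $X_i$, and acts on the corresponding tensor factor of $S$ through $\Aut(X_i)$. So the condition on radicals holds factor by factor. Thus $b$ is trivializable, a contradiction.
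\end{proof}

\section{Blocks of Harish-Chandra type}

\begin{order}\label{reductive}
In this section and the next, $p\ge5$ and the letters $G,L,M,N$ have new meanings. Let $\bG$ be a connected reductive group in characteristic $r\ne p$, with connected centre and with simple, simply connected derived subgroup. Let $F$ be a Steinberg endomorphism. We write $G=\bG^F$, and likewise for $F$-stable subgroups. We take for $\bG$ a standard regular embedding, so that $F$ acts on the cocharacters of a maximally split torus as a real number $q$ times an automorphism of order dividing $6$. Let $\langle\phi\rangle$ be the Sylow $p$-subgroup of the group of field automorphisms, and put $\tilde G=G\rtimes\langle\phi\rangle$. Our references are \cite{CE,GM}.

For an $F$-stable Levi subgroup $\bM$, let $\fa_{\bM}$ be the $q$-eigenspace of $F$ on the real span of the cocharacters of $Z(\bM)$. The group $N_{\tilde G}(\bM)$ acts on it, once $\phi$ is rescaled to have finite order. Each $v\in\fa_\bM$ defines an $F$-stable parabolic subgroup, with a Levi complement containing $\bM$. Such complements are called \emph{split}. A generic $v$ gives the smallest split Levi subgroup containing $\bM$.

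We say that a block $b$ of $G$ with defect group $Q$ is of \emph{Harish-Chandra type} if there are a split Levi subgroup $\bM$ and a nilpotent block $c$ of $M$ such that:
\begin{itemize}
\item a defect group $D$ of $c$ is abelian of order $|Q|$;
\item the simple module $Y$ of $c$ is cuspidal, and $bR_M^G(Y)\ne0$.
\end{itemize}
\end{order}

\begin{prop}\label{hc}
Every block of Harish-Chandra type is $\tilde G$-trivializable.
\end{prop}

\begin{proof}
Put $Z=R_M^G(Y)$, $\cH=\End_{kG}(Z)$ and $W(c)=N_G(\bM,c)/M$. For a unipotent radical $\mathbf U$, let $e_U$ be the idempotent of the trivial character of $U$.

\step1 Let $\bM'\mathbf U'$ be an $F$-stable parabolic subgroup with $\bM\le\bM'$ and $N_{M'}(\bM,c)=M$. By the Mackey formula, $c\,\sR_M^{M'}R_M^{M'}$ is the identity on $kMc$-modules. Every simple submodule or quotient of $Y'=R_M^{M'}(Y)$ has $Y$ in its Harish-Chandra restriction, so $Y'$ is simple. Inducing the projective cover of $Y$ shows that $Y'$ is the only simple module of its block $c'$. Hence $kMc$ is a full corner of $kM'c'$, as a $D$-interior algebra. So $c'$ is nilpotent with defect group $D$.

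By the Mackey formula and this equivalence, $c'e_{U'}Z$ is a direct sum of copies of $Y'$. Every simple $kG$-module not killed by $c'e_{U'}$ is a quotient of $Z$. Therefore $J(kM')c'e_{U'}\subseteq J(kG)$.

Now let $P\le\tilde G_b$ be a $p$-subgroup normalizing $\bM'$, $\mathbf U'$ and $c'$, and assume that $P$ is a defect group of $c'$ in $M'P$. Then $Y'$ extends to $M'P$, so $Z$ extends to $GP$ and $P$ acts on $\cH$. Take a trivialization $(\End(V),f)$ of $c'$ on $P$ as at the end of \ref{triv}, so that $f(V\otimes Y')$ has dimension one. The idempotent $fe_{U'}b$ lies in $\cJ_G(P,\End(V))$. Since $c'e_{U'}bZ\cong Y'\otimes b\cH$, we have $fe_{U'}b(V\otimes Z)\cong b\cH$ as $kP$-modules. Consequently
\begin{equation}\label{test}
\text{if $(b\cH)(P)\ne0$, then $(\End(V),fe_{U'}b)$ is a trivialization of $b$ on $P$.}
\end{equation}

\step2 Apply \eqref{test} with $\bM'=\bM$ and $P=D$, which acts trivially on $\cH$. We get $\Br_D(ce_Ub)\ne0$. So $D$ is a defect group of $b$, and $ce_Ub$ is full in $kGb$. Thus all simple modules of $b$ lie in the Harish-Chandra series of $(\bM,Y)$. Uniqueness of cuspidal support gives $\tilde G_b=G\,N_{\tilde G_b}(\bM,c)$.

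The unique $p$-rational character of $c$ lifts $Y$, is cuspidal, and has stabilizer $W(c)$. As $Z(\bG)$ is connected, $W(c)$ is a reflection group on $\fa_\bM$ (\cite{HL1}, \cite[Theorem 8.6]{Lu}; see \cite[\S3.2]{GM}). Let $N$ be the stabilizer in $N_{\tilde G_b}(\bM,c)$ of an open chamber of $W(c)$. Then $\tilde G_b=GN$ and $N\cap G=M$. Choose an $N$-fixed vector $v$ in this chamber, and let $\bM'\mathbf U'$ be the parabolic subgroup it defines. The stabilizer of $v$ in $W(c)$ is trivial, so Step 1 applies.

Let $P$ be a defect group of $c'$ in $M'N$. It has order $|Q||\tilde G_b:G|$, and it acts on $\cH$ through $\tilde G_b/G\cong N/M$. By \eqref{test} it remains to prove that $(b\cH)(P)\ne0$.

\step3 The $F$-stable parabolic subgroups with Levi complement $\bM$ correspond to the chambers $C$ of the arrangement of root hyperplanes in $\fa_\bM$. Let $e_C$ be the idempotent of the unipotent radical, and put $I_C=kGe_C\otimes_{kM}Y$. Right multiplication by $e_{C'}$ is an isomorphism $\theta_{C',C}:I_C\to I_{C'}$ \cite{HL2}. We have $\theta_{C'',C'}\theta_{C',C}=\theta_{C'',C}$ when $C'$ lies on a minimal gallery from $C$ to $C''$.

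Call $C$ \emph{admissible} if its closure contains $v$. For such $C$, the isomorphism $R_M^{M'}(Y)\cong Y'$ identifies $I_C$ with $Z$, uniquely up to a scalar. If $C$ and $C'$ are admissible, then $\theta_{C',C}$ becomes a scalar, since $Y'$ is simple. Write $\sim$ for equality up to a nonzero scalar. Of two adjacent chambers, one lies on a minimal gallery from the other to any given $C''$. So induction along a gallery of admissible chambers gives
\[
\theta_{C'',C'}\theta_{C',C}\sim\theta_{C'',C},\qquad\theta_{C',C}\theta_{C,C''}\sim\theta_{C',C''}
\]
for admissible $C,C'$ and arbitrary $C''$.

Each $w\in W(c)$ gives isomorphisms $\tau_w:I_C\to I_{wC}$ commuting with the maps $\theta$. So the relations above also hold for $wC,wC'$. The maps $B^C_w=\theta_{C,wC}\tau_w$ form the usual basis of $\End(I_C)$. For admissible $C,C'$ we find
\[
\theta_{C',C}B_w^C\sim\theta_{C',wC}\tau_w\sim\theta_{C',wC'}\theta_{wC',wC}\tau_w=B_w^{C'}\theta_{C',C}.
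\]
Hence the lines $kB_w$ of $\cH$ do not depend on the admissible chamber. As $N$ permutes the admissible chambers, it permutes these lines according to its action on $W(c)$.

\step4 Let $W_1,\dots,W_n$ be the irreducible factors of $W(c)$, and let $\cH_i$ be the span of the $B_w$ with $w\in W_i$. The $B_w$ are reductions of invertible endomorphisms of a lattice lifting $Z$. In characteristic zero, suitable multiples of these form the standard basis of an Iwahori--Hecke algebra of $W(c)$, by the references in Step 2. Hence the $\cH_i$ are commuting subalgebras, and $\cH=\cH_1\otimes\dots\otimes\cH_n$.

The $p$-group $N/M$ permutes the $W_i$ by diagram automorphisms. Since $p\ge5$, the stabilizer of $W_i$ centralizes $W_i$. It therefore fixes each line $kB_w$ in $\cH_i$, and acts trivially on $\cH_i$. A block of $\cH$ is a tensor product of blocks of the $\cH_i$. So by \ref{central}, every $P$-stable block of $\cH$ has nonzero Brauer image at $P$.

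Finally, $b$ is also a block of $\tilde G_b$. A simple module of height zero in that block restricts to a simple $P$-stable $kGb$-module $X$. By Step 2, $X$ is a quotient of $Z$. So $\Hom_{kG}(Z,X)$ is a simple $\cH$-module \cite[Theorem 2.4]{GHM}. Its block is $P$-stable and lies in $b\cH$. Thus $(b\cH)(P)\neq0$.
\end{proof}

\section{Inertial blocks of finite reductive groups}

\begin{order}\label{lie}
For a semisimple $p'$-element $s$ of the dual group, let $\cE_p(G,s)$ be the union of the Lusztig series $\cE(G,st)$, where $t$ runs over the $p$-elements centralizing $s$. We use the following facts.

(a) $\cE_p(G,s)$ is a union of blocks, each of which meets $\cE(G,s)$. These unions are compatible with Brauer homomorphisms (\cite{BM}, \cite[Theorem 9.12]{CE}).

(b) If $C_{\bG^*}(s)$ lies in a Levi subgroup $\bL^*$, then $\pm R_L^G$ matches the blocks in $\cE_p(L,s)$ and $\cE_p(G,s)$. Matching blocks are Morita equivalent, and share a defect group and a fusion system \cite{BDR}. This does not require $Z(\bG)$ to be connected.

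(c) If $x$ is a $p$-element and $\bC=C_\bG(x)$ is a Levi subgroup, then $\sR_C^G\chi(xy)=\chi(xy)$ for all $p'$-elements $y\in C$. Lusztig induction commutes with multiplication by the characteristic function of the $p'$-elements, and with Galois automorphisms \cite[Chapters 9, 21]{CE}.

(d) Levi subgroups of $\bG$ have connected centre and simply connected derived subgroup. If $p$ is good for such a subgroup, its centralizers of $p$-elements are Levi subgroups \cite[\S13.2]{CE}. The only bad case is $p=5$ in type $E_8$. There the centralizer of a $5$-element is a Levi subgroup, unless the element has order $5$ and centralizer of type $A_4A_4$.

We write $GL_n(-q)$ for $GU_n(q)$, and $\epsilon$ for a sign.
\end{order}

\begin{lem}\label{typeA}
Let $G=GL_n(\epsilon q)$ and $X=SL_n(\epsilon q)$, with $p$ dividing $n$ and $q-\epsilon$. Let $b$ be a block of $G$ covering a block of $X$ that dominates an inertial block of a central quotient $X/Z$. Then $b$ has abelian defect groups and is of Harish-Chandra type.
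\end{lem}

\begin{proof}
We may assume that $Z$ is a $p$-group; bars denote images modulo $Z$. By \cite{FS}, $b=\cE_p(G,s)$, and its defect groups are the Sylow $p$-subgroups of
\[
C_G(s)=\prod_iGL_{m_i}((\epsilon q)^{d_i}).
\]
Let $\bT$ be the product of the diagonal tori of these factors.

Suppose that $Z\le R\le T_p\cap X$. Then $\tilde e=\cE_p(C_G(R),s)$ is a block, and $(R,\tilde e)$ is a $b$-Brauer pair. Let $e$ be a block of $C_X(R)$ covered by $\tilde e$. The group $\overline{C_X(R)}$ is normal of $p$-power index in $C_{\bar X}(\bar R)$. By \ref{central}, the unique block covering $\bar e$ forms, with $\bar R$, a Brauer pair of an inertial block of $\bar X$. In particular $\bar e$ is inertial, by \ref{inertial}.

First take $R=T_p\cap X$. The symmetric group $\mathfrak S_{m_i}\le C_G(s)$ stabilizes $(R,\tilde e)$. We have $N_G(R,\tilde e)\le C_G(R)N_G(R,e)$, and $G/X$ is abelian. If $m_i\geq p$, it follows that the simple group $\mathfrak A_{m_i}$ is involved in the automizer of the above Brauer pair in $\bar X$. This contradicts \ref{inertial}(b). So $m_i<p$ for all $i$, and the abelian group $T_p$ is a defect group of $b$.

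Next suppose that some unitary factor $GU_{m_i}(q')$ has $m_i\ge2$. Let $\tau\in\mathfrak S_{m_i}$ be a transposition, and take $R=C_{T_p}(\tau)\cap X$. By coprime action of $\prod_i\mathfrak S_{m_i}$ we have $C_{T_p}(\tau)=R\,Z(C_G(s))_p$. So the centralizer of $R$ in $C_G(s)$ is the product of $GU_2(q')$ and an abelian group. By \ref{lie}(b), the Cartan matrices of $\tilde e$ and of its image modulo $Z$ are integer multiples of
\[
\begin{pmatrix}2&1\\1&m+1\end{pmatrix},\qquad m=\frac{(q'+1)_p-1}2\ge2 .
\]
Their eigenvalues are irrational, since $(m-1)^2+4$ is not a square.

On the other hand, $\overline{C_G(R)}$ is obtained from $\overline{C_X(R)}$ by a $p'$-extension followed by a $p$-extension. After the first we have an inertial block, by \ref{inertial}(c), so its Cartan eigenvalues are integers. For the second we may assume this block stable, by Fong--Reynolds reduction. The defect group is abelian, so it is a vertex of every simple module \cite{Kn}. Hence all simple modules stay simple on restriction, and the Cartan matrix is only multiplied by the index. This is a contradiction.

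Thus $m_i=1$ for all unitary factors, and $\bT$ is maximally split in $C_\bG(s)$. Let $\bM$ be the smallest split Levi subgroup containing $\bT$. Then $C_\bM(s)=\bT$. So $c=\cE_p(M,s)$ is a nilpotent block with defect group $T_p$, and it contains the cuspidal character $\pm R_T^M(\hat s)$. The Harish-Chandra induction of this character lies in $b$.
\end{proof}

\begin{order}\label{field}
For the rest of this section we assume that $\phi\ne1$, and that $b$ is an inertial block of $G$ which is not nilpotent. Let $(Q,e)$ be a maximal $b$-Brauer pair, and let $E$ be the inertial quotient.

As $\phi\ne1$, the integer $q^2$ is a $p$-th power, so $q^{2(p-1)}\equiv1\pmod{p^2}$. Let $W$ be the Weyl group, and put $m=6(p-1)|W|_{p'}$. On the cocharacters of any $F$-stable maximal torus we then have
\begin{equation}\label{Fm}
F^m=q^mw,\qquad w\in W\text{ a $p$-element},\qquad q^m\equiv1\pmod{p^2}.
\end{equation}
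\end{order}

\begin{lem}\label{abelian}
The group $Q$ is abelian. The group $\bL=C_\bG(Q)$ is reached from $\bG$ by successively taking centralizers of elements of $Q$, each of which is a Levi subgroup. Moreover $Q=Z(\bL)^F_p$, and $E$ acts faithfully on the subgroup $Q^p$ of $p$-th powers.
\end{lem}

\begin{proof}
By \ref{lie}(d) there are two cases.
\begin{enumerate}
\item[(i)] $p$ is good, or some nontrivial element of $Z(Q)$ has a Levi subgroup as centralizer. Then $\bC=C_\bG(Z(Q))$ is a Levi subgroup.
\item[(ii)] $p=5$, $\bG$ has type $E_8$, and all nontrivial elements of $Z(Q)$ have centralizers of type $A_4A_4$. Let $\bC=C_\bG(x)$ be one of these.
\end{enumerate}
In both cases $Q$ is a defect group of an inertial block of $C$. Let $\bC_i$ be the $F$-simple factors of the simply connected cover of $[\bC,\bC]$.

If $p$ divides $|Z(C_i)|$, then $C_i=SL_n(\epsilon q')$ with $p\mid(n,q'-\epsilon)$. The group $Q$ stabilizes a covered block of the image of $C_i$ in $C$, with nonzero Brauer image, and that block is inertial by \ref{inertial}(c). By \ref{central}, the image of $Q$ in $PGL_n(\epsilon q')$ lifts into a defect group of a block as in Lemma \ref{typeA}. This defect group is abelian. So the canonical lifts to $\prod_i C_i$ of commutators of elements of $Q$ have trivial $i$-th component.

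In case (ii) this applies to every factor, since $x$ is $F$-fixed. In case (i) it shows that $[Q,Q]$ lies in a product of factors with centres of $p'$-order, so $[Q,Q]\cap Z(Q)=1$. In both cases $Q$ is abelian.

We now exclude case (ii), in which $Q$ has exponent $5$. The centre of $\bC$ is a $5$-group, so centralizers of $5'$-elements in $\bC^*$ are Levi subgroups. Each of them has a single unipotent block, as $5\mid q'-\epsilon$. By \ref{lie}(b), the block of $C$ corresponds to the principal block of a Levi subgroup $\bT$ of $\bC$, twisted by a linear $5'$-character $\theta$. We may assume that $Q$ is a Sylow $5$-subgroup of $T$. Since $25\mid q'-\epsilon$ and $Q$ has exponent $5$, the group $\bT$ is a Coxeter torus in each factor. So $\theta$ is in general position in $\bC$, and the element $w$ of \eqref{Fm} has order $5$ and no nonzero fixed vector.

Let $W(\theta)$ be the stabilizer of $\theta$ in $W$. It is a reflection subgroup normalized by $F$. Suppose that it is nontrivial. Then $w$ stabilizes each irreducible component of its root system, for otherwise the sum of an orbit of roots would be a nonzero fixed vector. So $w$ acts on the span of these roots as an $F$-fixed element $w'\in W(\theta)$ of order $5$. The pair $(\bT,\theta)$ determines a single block of $C_\bG^\circ(Q)^F$, and hence a maximal $b$-Brauer pair. This pair is stabilized by $w'$. As $E$ is a $5'$-group, $w'$ centralizes $x$, contrary to $\theta$ being in general position in $\bC$. Hence $W(\theta)=1$, and $b$ is nilpotent by \ref{lie}(a) and (b). This is against our assumption.

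So we are in case (i), and the assertion on $\bL$ follows. The block $e$ of $L$ has central defect group $Q$, so $Q=Z(\bL)^F_p$.

If $p$ is good, put $y=1$. Otherwise choose a nontrivial $y\in Q$ of order at most $p^2$ whose centralizer is a Levi subgroup. Let $x\in Q$ have order $p$, and apply \eqref{Fm} to a maximal torus of $\bL$. Then $w$ fixes $x$ and $y$, so it lies in the Weyl group of the Levi subgroup $C_\bG(x,y)$. Hence $w$ centralizes the torus $\mathbf Z=Z(C_\bG(x,y))$, which contains $x$. So $F$ acts on the $p^2$-torsion of $\mathbf Z$ with order prime to $p$. By coprime action, $x$ is the $p$-th power of an element of $\mathbf Z^F_p\le Q$. Thus $\Omega_1(Q)\le Q^p$, and the $p'$-group $E$ acts faithfully on $\Omega_1(Q)$.
\end{proof}

By \ref{lie}(a), $e$ contains a character $\lambda\in\cE(L,s)$ with $s$ a $p'$-element. It is trivial on $Q$, so it has defect zero as a character of $L/Q$.

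\begin{lem}\label{positive}
Up to sign, $R_L^G(\lambda)$ is a character, and all its constituents lie in $b$.
\end{lem}

\begin{proof}
The group $Q^*=Z(\bL^*)^F_p$ has order $|Q|$, and its elements $t$ give linear characters $\hat t$ of $L$. The characters $\hat t\lambda$ lie in different series, so they are the $|Q|$ characters of $e$. In particular $Q^*\cong\Irr(Q)$. Put
\[
\xi_t=R_L^G(\hat t\lambda)\in\mathbb Z\cE(G,st),\qquad\Psi=\sum_{t\in Q^*}\xi_t .
\]
All the $\xi_t$ agree on $p'$-elements, and $\Psi$ vanishes on $p$-singular elements.

We first recall why $\xi_1$ lies in $b$ (compare \cite[Theorem 21.7]{CE}). Let $\bC=C_\bG(x)$ be the first group in the chain of Lemma \ref{abelian}. By induction along the chain, $\Psi_C=\sum_tR_L^C(\hat t\lambda)$ lies in the block of $C$ determined by $(Q,e)$. For $\chi\in\cE(G,s)$, \ref{lie}(c) gives
\[
\langle\chi(x\,\cdot),\Psi_C\rangle_C=\sum_t\hat t(x)\langle\chi,\xi_t\rangle=\langle\chi,\xi_1\rangle .
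\]
By Brauer's second main theorem, $\xi_1$ lies in $b$. Hence so does $\Psi$.

Let $\chi\in\Irr(b)$. It has height zero, since $b$ is inertial and $Q$ is abelian. Let $\omega_\chi$ be the value of a central character of $b$ on $\sum\chi(g^{-1})g$, the sum being over the $p'$-elements. Modulo the maximal ideal, $\omega_\chi$ is independent of the central character, and it is nonzero because $\chi$ has height zero \cite[Chapter 3]{N}. Therefore $\langle\chi,\Psi\rangle\equiv\omega_\chi|Q|\xi_1(1)/|G|$. Since $\xi_1(1)_p=|G:Q|_p$, we get
\begin{equation}\label{unit}
\sum_t\langle\chi,\xi_t\rangle\not\equiv0\pmod p .
\end{equation}

Let $\sigma$ be the Galois automorphism that fixes $\cO_0$ and raises $p$-power roots of unity to the power $1+p$. Then $\xi_t^\sigma=\xi_{t^{1+p}}$, and the permutation $t\mapsto t^{1+p}$ has $p$-power order. So if $\chi$ is $\sigma$-fixed, \eqref{unit} shows that $\chi\in\cE(G,st)$ for some $t$ with $t^p=1$. The part of $\Psi$ lying in such series is $\Psi'=\sum_{t^p=1}\xi_t$. As $\langle\xi_t,\Psi\rangle$ is independent of $t$,
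\[
\langle\Psi',\Psi'\rangle=\langle\Psi',\Psi\rangle=\langle\Psi,\Psi\rangle/|Q^p| .
\]

The block $b$ is Morita equivalent over $\cO_0$ to a block of $Q\rtimes\tilde E$, where $\tilde E$ is a central extension of $E$ by a $p'$-group $Z$. This block consists of the characters over a fixed linear character of $Z$. The bijection of characters commutes with $\sigma$. Being virtually projective, $\Psi$ corresponds to $\Ind_{\tilde E}^{Q\tilde E}(\eta)$ for a virtual character $\eta$ of $\tilde E$.

Let $\Psi''$ be the part of $\Psi$ made of the characters that correspond to characters trivial on $Q^p$. These are $\sigma$-fixed, so $\Psi''$ is a part of $\Psi'$. The inequality $\langle\Psi'',\Psi''\rangle\le\langle\Psi',\Psi'\rangle$ reads
\[
\sum_{y\in\tilde E}|\eta(y)|^2\,\frac{|C_Q(y)|}{|C_{Q^p}(y)|}\ \le\ \sum_{y\in\tilde E}|\eta(y)|^2\,\frac{|C_Q(y)|}{|Q^p|}.
\]
Since $E$ is faithful on $Q^p$, this forces $\eta$ to vanish outside $Z$. So $\eta$ is a rational multiple of a character induced from $Z$, and $\pm\Psi$ is a character. The same then holds for its part $\pm\xi_1$ in $\cE(G,s)$.
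\end{proof}

\begin{order}\label{avalue}
We use the degree polynomial of a virtual character \cite[\S2.3]{GM}. It is additive, and Lusztig induction multiplies it by a polynomial with nonzero constant term.

Suppose that a connected reductive group $\bC$ has cuspidal unipotent characters. Their degree polynomials all have the same valuation $a(\bC)$, which is a sum over the simple components of $\bC$. By \cite[Chapter 4]{GM}, the ratio of $a$ to the rank for a simple component is as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_{\binom{j+1}2-1}&B_{j(j+1)},\,C_{j(j+1)}&D_{j^2}&G_2&F_4&E_6&E_7&E_8\\[2pt]\hline
\rule{0pt}{15pt}\frac{j(j+1)}{3(j+2)}&\frac{4j-1}6&\frac{(j-1)(4j+1)}{6j}&\frac12&1&\frac76&\frac{11}7&2
\end{array}
\]
This ratio does not increase on passing to a connected subdiagram that occurs in the table. Indeed, a subdiagram of type $A$ with parameter $j'$ has ratio less than $j'/3$, and $j'\le2j-1$ in types $B$ and $C$, while $j'\le2j-2$ in type $D$. The other comparisons are immediate. Consequently, if a proper $F$-stable Levi subgroup $\bC_0$ of $\bC$ also has cuspidal unipotent characters, then $a(\bC_0)<a(\bC)$.

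By Jordan decomposition \cite[Theorem 3.2.22]{GM}, for a Levi subgroup $\bM$ of $\bG$ the degree polynomial of any cuspidal character in $\cE(M,s)$ has valuation $a(C_{\bM^*}(s))$.
\end{order}

\begin{prop}\label{ishc}
Under the assumptions of \ref{field}, $b$ is of Harish-Chandra type.
\end{prop}

\begin{proof}
Let $(\bM_0,\mu)$ be the cuspidal support of $\lambda$ in $L$. We may assume that $\mu\in\cE(M_0,s)$. Let $X$ be a lattice affording $\mu$. The projective $L/Q$-lattice affording $\lambda$ is a summand of $R_{M_0}^L(X)$. So its Harish-Chandra restriction, which is projective for $M_0/Q$, is a summand of a direct sum of conjugates of $X$. Hence $\mu$ has defect zero for $M_0/Q$, and its block has the central defect group $Q$.

Let $\bM$ be the smallest split Levi subgroup of $\bG$ containing $\bM_0$; then $\bM\cap\bL=\bM_0$. The Mackey formula holds when one of the two Levi subgroups is split \cite[\S3.3]{GM}. It shows that $\sR_{M_1}^GR_L^G(\lambda)=0$ for every split Levi subgroup $\bM_1$ properly contained in $\bM$. It also shows that
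\[
\Theta=\sR_M^GR_L^G(\lambda)
\]
is a nonempty sum of $N_G(\bM)$-conjugates of $R_{M_0}^M(\mu)$.

By Lemma \ref{positive}, $\pm\Theta$ is a character. So all its constituents are cuspidal, and they lie in series conjugate to $\cE(M,s)$. The degree polynomial of $\Theta$ is therefore nonzero of valuation $a(C_{\bM_0^*}(s))$, and it is a sum of polynomials of valuation $a(C_{\bM^*}(s))$. Hence $a(C_{\bM_0^*}(s))\ge a(C_{\bM^*}(s))$. By \ref{avalue}, $C_{\bM^*}(s)\le\bM_0^*$.

Now \ref{lie}(b) shows that $\pm R_{M_0}^M(\mu)$ is irreducible and lies in a nilpotent block $c$ with defect group $Q$. Its reduction modulo $p$ is the simple module of $c$. It is a constituent of $\pm\Theta$, so it is cuspidal and its Harish-Chandra induction has a constituent in $b$.
\end{proof}

\section{Proof of the main results}

\begin{prop}\label{quasisimple}
Let $p\ge5$, and let $X$ be the universal covering group of a non-abelian simple group. Every block $b$ of $X$ that dominates an inertial block of a central quotient is trivializable.
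\end{prop}

\begin{proof}
We use the lists of outer automorphism groups and Schur multipliers in \cite{GLS}. Say that $X$ is in case (A) if $X=SL_n(\epsilon q)$ with $p\mid(n,q-\epsilon)$. Outside case (A) the group $Z(X)$ has $p'$-order, so $b$ is itself inertial.

If $p\nmid|\Out(X)|$, then $b$ is trivializable by \ref{triv} and Lemma \ref{aut}. So assume that $p$ divides $|\Out(X)|$. Then $X$ is the group of fixed points of a simple, simply connected algebraic group in some characteristic $r$. Either $X$ is in case (A), or it has a field automorphism of order $p$.

Suppose that $r=p$, so that $q=p^f$ with $p\mid f$. A block of defect zero is trivializable. The other blocks have full defect and are determined by their central characters \cite[Theorem 6.18]{CE}. Let $\rho$ be the sum of the fundamental weights, and let $\nu$ be zero or a fundamental weight. By Steinberg's theorems, the module of highest weight $(p-1)\rho+p\nu$ is simple for $X$, is not projective, and has dimension divisible by $p$. As $\nu$ varies, every central character occurs. So by \ref{inertial}(a) no block of positive defect is inertial.

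Suppose that $r\ne p$, and write $X=[\bG,\bG]^F$ as in \ref{reductive}. In case (A), all blocks of $G$ covering $b$ are of Harish-Chandra type by Lemma \ref{typeA}. Otherwise $X\times Z(G)_p$ has $p'$-index in $G$, so these blocks are inertial by \ref{inertial}(c). By Proposition \ref{ishc} each of them is then nilpotent or of Harish-Chandra type. In all cases they are $\tilde G$-trivializable, by \ref{triv} and Proposition \ref{hc}. By Lemma \ref{normal}, so is $b$. The image of $\tilde G$ in $\Aut(X)$ is normal of $p'$-index, so Lemma \ref{aut} finishes the proof.
\end{proof}

\begin{order} \emph{Proof of Theorem \ref{main}.}
By Propositions \ref{reduction} and \ref{quasisimple}, $b$ is trivializable. The theorem follows from Corollary \ref{criterion}.\qed
\end{order}

\begin{order} \emph{Proof of Corollary \ref{maincor}.}
Let $d$ be a block of $G$ covering an inertial block $b$ of $H$. By Fong--Reynolds reduction we may assume that $b$ is $G$-stable. The group $L$ of \ref{kp} is $p$-solvable, and $b$ is trivializable. So by Theorem \ref{structure}, $d$ is basically Morita equivalent to a block $d_1$ of a $p$-solvable group $G_1$. By Fong's reductions \cite[\S10.6]{L} we may assume that $O_{p'}(G_1)$ is central.

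If the fusion of $d$ is controlled by the normalizer of a maximal Brauer pair, the same holds for $d_1$. By Lemma \ref{constrained}, $d_1$ has a normal defect group, and so $d$ is inertial. The converse follows from \ref{inertial}(b). Finally, the condition on fusion always holds when the defect groups are abelian.\qed
\end{order}

\end{document}
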